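\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Directions and cliques via a gap in a power series]{Directions of Cartesian products and cliques of generalized Paley graphs via a gap in a power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yip extended to $AG(2,q)$ the lower bound of Di Benedetto, Solymosi, and White on the number of directions determined by a Cartesian product. We give a short proof of his theorem that does not construct Sz\H{o}nyi's extension of the R\'edei polynomial. It uses instead a run of zero coefficients in the series $\prod_{x\in X}(1-xz)^{-1}$, where $X\subset\F_q$. The same observation gives stronger forms of the other three main results of Yip's paper. In particular, the bound $0.769\sqrt q+1$ on the clique number of a cubic Paley graph becomes $\frac23\sqrt q+1$.
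\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $q$ a power of $p$, and $\F_q$ the field of order $q$. Polynomials and formal power series have their coefficients in $\F_q$.

Our first aim is a simpler proof of the central theorem of Yip's paper \cite{Y}, restated below as Theorem~\ref{main}. Section~2 contains the entire proof. Our second aim is to obtain the remaining main results of \cite{Y} from the same lemma. Section~1.3 explains which steps of the earlier proofs disappear and which ideas are retained.

\subsection{Directions determined by a Cartesian product}

Let $A,B\subset\F_q$ have sizes $m,n\ge2$, respectively, and assume that $k=q-mn>0$. We write
\[
D=\left\{\frac{b-b'}{a-a'}:(a,b),(a',b')\in A\times B,\ (a,b)\ne(a',b')\right\}\subset\F_q\cup\{\infty\}
\]
for the set of \emph{directions} determined by $A\times B$ in the affine plane $AG(2,q)$. Since $n\ge2$, we have $\infty\in D$.

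For $q=p$, Di Benedetto, Solymosi, and White \cite{DSW} used the method of R\'edei \cite{R} and Sz\H{o}nyi \cite{Sz} to prove that $|D|\ge mn-\min\{m,n\}+2$. For general $q$ some hypothesis is needed, since $A$ and $B$ may lie in a subfield. To state Yip's hypotheses, define $c_0,c_1,\ldots\in\F_q$ by
\begin{equation}\label{defc}
\sum_{t\ge0}c_tz^t=\prod_{b\in B}(1-bz)^{-m}.
\end{equation}

\begin{thm}[Theorem 1.6 in \cite{Y}]\label{main}
Assume that $0\in B$, and let $l\ge0$ be minimal with $c_{k-l}\ne0$. Then
\[
|D|\ge mn-n+l+2
\]
under either of the following hypotheses:
\begin{enumerate}
\item $p$ divides none of $m,m+1,\ldots,m+\lfloor\frac{k-l}{n-1}\rfloor$;
\item $p$ does not divide $m+l$.
\end{enumerate}
\end{thm}

The statement in \cite{Y} uses quantities $f_{m,t}$ in place of $c_t$. Their defining recurrence says that $\sum_t f_{m,t}z^t$ is the reciprocal of $\prod_{b\in B}(1+bz)^m$. Thus $f_{m,t}=(-1)^tc_t$, and the two statements agree.

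For a random set $B$ we prove the following, with no condition involving $p$.

\begin{thm}\label{random}
Fix $A$, and let $B$ be a uniformly random $n$-element subset of $\F_q$. Then
\[
\Pr\big[\,|D|\ge mn-m+1\,\big]\ge1-\frac{k+m}{q-n+1}.
\]
\end{thm}

This strengthens \cite[Theorem 1.7]{Y}, which asserts for $m\ge n\ge p\ge3$ that
\begin{equation}\label{oldrandom}
\Pr\left[|D|\ge\frac{p-2}{p-1}(m-1)n+2\right]\ge1-\frac{q+(p-2)k-n}{p-1}\cdot\frac{(q-1)^{n-2}}{(q-1)\cdots(q-n+1)}.
\end{equation}

\subsection{Clique number of generalized Paley graphs}

Let $d\ge2$ and $q\equiv1\pmod{2d}$. The \emph{generalized Paley graph} $GP(q,d)$ has vertex set $\F_q$, and its edges join elements that differ by a nonzero $d$-th power. Its clique number $\omega(GP(q,d))$ is at most $\sqrt q$. Hanson and Petridis \cite{HP} lowered this to $\sqrt{q/d}+1$ for prime $q$. For $d=3$ we have the following.

\begin{thm}\label{cubic}
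Let $q\equiv1\pmod6$. If $q$ is a square and $3\mid(\sqrt q+1)$, then $\omega(GP(q,3))=\sqrt q$. In all other cases, $\omega(GP(q,3))\le\frac23\sqrt q+1$.
\end{thm}

The equality is due to Broere, D\"oman, and Ridley \cite{BDR}. The inequality improves \cite[Theorem 1.8]{Y}, where the constant is $0.718$ for non-squares and $0.769$ for squares.

\begin{thm}\label{nonsquare}
Let $d\ge2$, $p>2d$, and $q=p^{2r+1}\equiv1\pmod{2d}$. Then
\[
\omega(GP(q,d))\le p^r\big\lceil\sqrt{p/d}\,\big\rceil.
\]
Consequently, for fixed $d\ge2$, $r\ge1$, and $\psi(x)=o(x)$, we have $\omega(GP(q,d))\le\sqrt q-\psi(p)$ for all but finitely many primes $p$ with $p^{2r+1}\equiv1\pmod{2d}$.
\end{thm}

The last inequality is obtained in \cite[Theorem 1.9]{Y} for $d\ge3$ and almost all such $p$, using the equidistribution of $p^{r-1/2}$ modulo $1$. Yip later proved the bound $\sqrt{q/d}+\sqrt{q/p}$ for every non-square $q$ \cite{Y2}, and the case $d=2$ is in \cite{Y0}. The interest of Theorem~\ref{nonsquare} is therefore its short derivation.

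\subsection{Connection with the earlier proofs}

The direction bounds in \cite{DSW,Y,Y2} share one construction. One forms the R\'edei polynomial $H(x,y)=\prod(x+ay-b)$ and extends the quotients $(x^q-x)/H(x,y)$, $y\notin D$, to a polynomial $F(x,y)$. This can be done by a recurrence, or by long division as in \cite{Gh,Szi}. One then bounds the degrees of the coefficients of $HF$, and studies the lacunary polynomial $H(x,0)F(x,0)$. The last step requires a separate divisibility lemma in \cite{DSW,Y}, and a factorization with extraction of $p$-th powers in the simpler argument of \cite{Y2}.

We construct neither $F(x,y)$ nor $HF$. The coefficients $c_t$ with $t\le k$ are those of $F(x,0)$, but the coefficients with $t>k$ control $D$ directly: a single nonzero $c_t$ with $k<t<q-1$ gives $|D|\ge q+1-t$. For Theorem~\ref{main} we take the first such $t$. For Theorem~\ref{random} we take $t=k+m$, which replaces the explicit formulas, the identity-testing algorithm, and the digit analysis of \cite[Sections 2.2 and 4]{Y}. For the clique bounds we choose one parameter in advance, so there are no cases depending on the digits of the unknown clique number, and no analytic number theory.

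Several ingredients are inherited. Counting undetermined directions as roots of a polynomial is R\'edei's idea, and passing to the complement of a set is Sz\H{o}nyi's. The expression $RS'+mR'S$ in Section~2 comes from \cite[Lemma 6]{DSW} and \cite[Lemma 3.1]{Y}. The use of the Schwartz--Zippel lemma follows \cite{Y}. Lemma~\ref{stepanov} is a slightly weakened form of the Hanson--Petridis bound, as extended in \cite[Theorem 5.8]{Y}. It uses their auxiliary polynomial, whose relation to complete symmetric polynomials appears in Kalmynin \cite[Section 2]{K}.

\section{Directions determined by a Cartesian product in $AG(2,q)$}

\subsection{A gap in a power series}

For a finite multiset $X$, define $h_t(X)$ by
\[
\sum_{t\ge0}h_t(X)z^t=\prod_{x\in X}(1-xz)^{-1}.
\]
Thus $h_t$ is the complete homogeneous symmetric polynomial of degree $t$. For a positive divisor $e$ of $q-1$, let $Z_e\subset\F_q$ consist of $0$ and the $e$-th roots of unity. Until Section~4 we need only $Z_{q-1}=\F_q$.

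\begin{lem}\label{gap}
If $X$ consists of $N\ge2$ distinct elements of $Z_e$, then $h_t(X)=0$ for $e+1-N<t<e$, and $h_e(X)=1$.
\end{lem}

\begin{proof}
Since $\prod_{x\in Z_e}(1-xz)=1-z^e$, we have
\[
\sum_{t\ge0}h_t(X)z^t=(1+z^e+z^{2e}+\cdots)\prod_{x\in Z_e\setminus X}(1-xz).
\]
The last product has constant term $1$ and degree at most $e+1-N<e$.
\end{proof}

\begin{cor}\label{criterion}
If $k<t<q-1$ and $c_t\ne0$, then $|D|\ge q+1-t$.
\end{cor}

\begin{proof}
Let $X_y$ be the multiset $\{b-ay:a\in A,\ b\in B\}$. Then $h_t(X_y)$ is a polynomial in $y$ of degree at most $t$, whose value at $0$ is $c_t\ne0$. For each of the $q+1-|D|$ elements $y\in\F_q\setminus D$, the $mn$ members of $X_y$ are distinct, so $h_t(X_y)=0$ by Lemma~\ref{gap} with $e=q-1$. Hence $q+1-|D|\le t$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

It remains to locate the first nonzero coefficient after $c_k$.

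\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
R=\prod_{b\in B}(1-bz),\qquad S=\sum_{j=0}^kc_jz^j,\qquad W=RS'+mR'S.
\]
Since $0\in B$, the polynomial $R$ has degree $n-1$ and $n-1$ distinct roots. Also $\deg S=k-l$, so $\deg W\le k-l+n-2$.

Either hypothesis gives $W\ne0$. Under (1), choose a root of $R$ whose multiplicity $\mu\ge0$ in $S$ is at most $\frac{k-l}{n-1}$. There $W/(RS)=S'/S+mR'/R$ has residue $\mu+m\ne0$ in $\F_q$. Under (2), the coefficient of $z^{k-l+n-2}$ in $W$ is nonzero, being the product of the leading coefficients of $R$ and $S$ with $k-l+m(n-1)=q-(m+l)$.

As $R^{-m}$ is not a polynomial, there is a least $t>k$ with $c_t\ne0$. Then $S\equiv R^{-m}\pmod{z^t}$, so
\[
W\equiv R\,(R^{-m})'+mR'R^{-m}=0\pmod{z^{t-1}}.
\]
Therefore $t\le\deg W+1\le k-l+n-1<q-1$, and Corollary~\ref{criterion} gives
\[
|D|\ge q+1-t\ge mn-n+l+2.\qedhere
\]
\end{proof}

\section{Directions determined by a random Cartesian product}

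We first record the Schwartz--Zippel lemma \cite{S} for sampling without replacement. The usual proof applies.

\begin{lem}\label{SZ}
Draw $b_1,\ldots,b_n$ from $\F_q$ uniformly without replacement. A nonzero polynomial of degree at most $t$ vanishes at $(b_1,\ldots,b_n)$ with probability at most $t/(q-n+1)$.
\end{lem}

\begin{proof}
Induct on the index $i$ of the last variable that occurs, the case of a constant being clear. Let $j$ be the degree in that variable. By induction, the coefficient of its $j$-th power vanishes with probability at most $(t-j)/(q-n+1)$. When it does not vanish, at most $j$ of the $q-i+1$ available values of $b_i$ give a zero. Add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
Let $t=k+m=q-m(n-1)$, so that $k<t<q-1$. By \eqref{defc}, $c_t$ is a polynomial of degree at most $t$ in the elements $b_1,\ldots,b_n$ of $B$. At $(1,\ldots,1,0)$ the series \eqref{defc} becomes
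\[
(1-z)^{t-q}=\frac{(1-z)^t}{1-z^q},
\]
so this polynomial takes the value $(-1)^t$ and is nonzero. By Lemma~\ref{SZ}, $c_t\ne0$ with probability at least $1-t/(q-n+1)$. In that event Corollary~\ref{criterion} gives $|D|\ge mn-m+1$.
\end{proof}

To recover \eqref{oldrandom}, let $m\ge n\ge p\ge3$. Then $M=(m-1)n/(p-1)$ is at least $m$, so
\[
\frac{p-2}{p-1}(m-1)n+2=mn-n-M+2\le mn-m+1
\]
and
\[
\frac{q+(p-2)k-n}{p-1}=k+M\ge k+m.
\]
Finally, the last fraction in \eqref{oldrandom} is at least $1/(q-n+1)$.

\section{Clique number of generalized Paley graphs}

In this section $q\equiv1\pmod{2d}$, $e=(q-1)/d$, and $\omega=\omega(GP(q,d))$. A set $C$ is a clique precisely when $C-C\subset Z_e$.

\subsection{The Hanson--Petridis bound}

We use Kummer's theorem in the following form: $p\nmid\binom{e+u}{e}$ if the addition of $e$ and $u$ in base $p$ has no carry.

\begin{lem}\label{stepanov}
If $u\ge1$ and the addition of $e$ and $u$ in base $p$ has no carry, then $\omega\le\max\{u,e/u\}$.
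\end{lem}

\begin{proof}
For a set $Y$ of size $u+1$, factoring $1-yz$ out of each term gives
\[
\prod_{x\in Y}\big(1-(x+y)z\big)^{-1}=\sum_{i\ge0}h_i(Y)z^i(1-yz)^{-u-1-i}.
\]
Comparing coefficients of $z^e$, we find
\begin{equation}\label{shift}
h_e(Y+y)=\sum_{j=0}^e\binom{e+u}{j}h_{e-j}(Y)y^j.
\end{equation}
Let $C$ be a clique with $|C|>u$, and choose $X\subset C$ of size $u+1$. By \eqref{shift} and Kummer's theorem, $G(y)=h_e(X-y)-1$ has degree exactly $e$. For $v\in C$, the set $Y=X-v$ lies in $Z_e$, so Lemma~\ref{gap} and \eqref{shift} show that $y^u$ divides $G(v-y)$. Every $v\in C$ is thus a root of $G$ of multiplicity at least $u$, and $u|C|\le e$.
\end{proof}

\subsection{Proofs of Theorems~\ref{cubic} and \ref{nonsquare}}

Each improvement on $\sqrt q$ comes from one choice of $u$.

\begin{proof}[Proof of Theorem~\ref{cubic}]
Suppose that $q=Q^2$ with $3\mid(Q+1)$. The elements of $\F_Q^*$ are $(Q+1)$-th powers in $\F_q$, so $\F_Q$ is a clique. Conversely, if $C$ is a clique and $g$ is a non-cube, the sums $v+gv'$ with $v,v'\in C$ are distinct, so $|C|^2\le q$. Hence $\omega=Q$.

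Suppose next that $q=Q^2$ with $3\mid(Q-1)$, and take $u=2(Q-1)/3$. The remainder of $e$ modulo $Q$ is $(Q-1)/3=Q-1-u$. All digits of $Q-1$ equal $p-1$, so there is no carry. Also $e/u=(Q+1)/2$. Lemma~\ref{stepanov} gives $\omega\le\frac23Q+1$.

Finally, let $q=p^{2r+1}$, so that $p\equiv1\pmod6$. Put $Q=p^r$ and $w=\lceil\sqrt{3p}\,\rceil\ge5$. We have $w\le2\sqrt p$: indeed $w=5,7$ for $p=7,13$, while $(2-\sqrt3)\sqrt p>1$ for $p\ge19$. Write $w=3a+j$ with $0\le j\le2$, and take
\[
u=aQ+j\,\frac{Q-1}{3}=\frac{wQ-j}{3}.
\]
The digits of $e$ all equal $(p-1)/3$. Each digit of $u$ is $a$ or $j(p-1)/3$, and so is at most $2(p-1)/3$. Again there is no carry. Moreover,
\[
9u(u+2)\ge(wQ-2)(wQ+4)>w^2Q^2\ge3q>9e.
\]
Thus $e/u<u+2$, and Lemma~\ref{stepanov} gives $\omega\le u+1\le\frac23\sqrt q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsquare}]
Take $u=ap^r$ with $a=\lceil\sqrt{p/d}\,\rceil$. Since $p/d>2$, we have $a\le p/d$. Let $e_0$ be the remainder of $e$ modulo $p^{r+1}$. As $de+1=q$, the integer $de_0+1$ is a multiple of $p^{r+1}$, and it is less than $dp^{r+1}$. Hence $e_0<(1-1/d)p^{r+1}$, and so $e_0+u<p^{r+1}$. The only nonzero digit of $u$ is that of $p^r$, so there is no carry. Since $u^2\ge q/d>e$, Lemma~\ref{stepanov} gives $\omega\le u$.

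For $r\ge1$ and sufficiently large $p$, it follows that
\[
\sqrt q-\omega\ge p^r\big((1-d^{-1/2})\sqrt p-1\big)\ge p\ge\psi(p).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} I. Broere, D. D\"oman, and J. N. Ridley, \emph{The clique numbers and chromatic numbers of certain Paley graphs}, Quaestiones Math. \textbf{11} (1988), 91--93.

\bibitem{DSW} D. Di Benedetto, J. Solymosi, and E. P. White, \emph{On the directions determined by a Cartesian product in an affine Galois plane}, Combinatorica \textbf{41} (2021), 755--763.

\bibitem{Gh} L. Ghidelli, \emph{On rich and poor directions determined by a subset of a finite plane}, arXiv:1903.03881.

\bibitem{HP} B. Hanson and G. Petridis, \emph{Refined estimates concerning sumsets contained in the roots of unity}, Proc. Lond. Math. Soc. \textbf{122} (2021), 353--358.

\bibitem{K} A. Kalmynin, \emph{On additive irreducibility of multiplicative subgroups}, arXiv:2504.10202.

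\bibitem{R} L. R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, Amsterdam, 1973.

\bibitem{S} J. T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

\bibitem{Szi} P. Sziklai, \emph{Equality in the direction bound over prime fields}, arXiv:2611.12055.

\bibitem{Sz} T. Sz\H{o}nyi, \emph{On the number of directions determined by a set of points in an affine Galois plane}, J. Combin. Theory Ser. A \textbf{74} (1996), 141--146.

\bibitem{Y0} C. H. Yip, \emph{On the clique number of Paley graphs of prime power order}, arXiv:2004.01175.

\bibitem{Y} C. H. Yip, \emph{On the directions determined by Cartesian products and the clique number of generalized Paley graphs}, arXiv:2010.01784.

\bibitem{Y2} C. H. Yip, \emph{Exact values and improved bounds on the clique number of cyclotomic graphs}, arXiv:2304.13213.

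\end{thebibliography}

\end{document}
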